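# Time-Optimal Driven Quantum Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the glued-trees graph of depth $n$ can be crossed, including the leading constant. A driven quantum walk with one shaped pump pulse delivers nearly $8/9$ of its light through the exit in time $n/\sqrt2+O(n^{1/3})$. Its discrete-time counterpart takes $3n/\sqrt2+O(n^{1/3})$ steps. We prove that no quantum algorithm with access to the walk Hamiltonian, or to the walk's coin, is faster. For one walker driven at the two ends, the best success probability jumps from $0$ to $8/9$ at the minimal time and stays there until twice that time, where it jumps to $1$. Two interfering walkers can exceed this plateau.

---

The glued-trees graph is the standard example of an exponential speed-up by a quantum walk [1]. Two complete binary trees of depth $n$ are joined by a cycle that alternates between their leaves. The vertices carry random names, and the task is to find the name of one root, the exit, given the name of the other, the entrance. Childs *et al.* proved that a continuous-time walk does this in polynomial time, and Atia and Chakraborty reduced the time to $O(n^2\log n)$ [2]. In discrete time, Li, Li and Luo gave an exact algorithm with $O(n^{3/2}\log n)$ queries [3]. The best bound is $O(n)$, due to Jeffery and Zur [4], with a simpler proof by Belovs [5]. These two works observe optimality only up to a constant factor, or leave the constant unexamined. Recent lower bounds [6] concern the different task of producing a path.

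Hamilton *et al.* introduced driven quantum walks, in which a pump creates and removes walkers during the evolution [7, 8]. They proposed crossing the glued trees by pumping one eigenmode from the entrance, and gave evidence that this takes polynomial time. That eigenmode holds a fraction of order $1/n$ of the light at the exit.

In this letter we replace the monochromatic pump by a pulse, collect the light at the exit, and show that the resulting walk is asymptotically the fastest possible. The lower bound applies to all quantum algorithms that use the walk as an oracle. We then find the optimal success probability of a single driven walker as a function of time. All results hold for every choice of the joining cycle, and the proofs are in the Supplementary Information.

We first fix the rules. The entrance has a known name. The other names are distinct, uniformly random $2n$-bit strings, with one string $\perp$ left unused. An algorithm has a name register and an arbitrary workspace, and it succeeds if a final measurement of the register gives the name of the exit.

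In *continuous time* the graph is a Hamiltonian oracle [9], and the algorithm evolves for time $T$ under

$$H(t)=A\otimes g(t)+P_{\rm exit}\otimes h(t)+D(t),\qquad \|g\|\le1,\quad\|h\|\le n. \tag{1}$$

Here $A$ is the adjacency matrix written in terms of names, and $P_{\rm exit}$ projects on the name of the exit. The Hermitian controls $g,h$ act on the workspace. The driver $D(t)$ is any Hamiltonian, of any strength, that does not depend on the hidden names. It can copy names, store them, and present several walkers to the oracle in turn.

In *discrete time* there are two name registers, and the oracle is the usual coin [3, 5, 10],

$$C=2\sum_u|u\rangle\langle u|\otimes|s_u\rangle\langle s_u|-1. \tag{2}$$

The state $|s_u\rangle$ is the uniform superposition of the three neighbours of $u$, with $\perp$ as the third neighbour of each root. The algorithm makes $T$ steps. Each step is a call to $C$, possibly controlled, and arbitrary name-independent unitaries are allowed between steps.

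Set $v=2\sqrt2$ in continuous time and $v=2\sqrt2/3$ in discrete time. Our first result is a speed limit.

**Theorem 1.** *Let $n$ be large and $0\le s\le n/50$. In either model, every algorithm with $vT\le2n-s$ succeeds with probability at most $9\exp(-s^{3/2}/\sqrt n)$.*

A general algorithm has no walker position to which a light-cone estimate could be applied. We track instead the last column of the graph on whose names its state depends, and weight this quantity exponentially in the manner of Combes and Thomas [11]. Related progress measures appear in lower bounds for iterating a black box [12] and in the multiplicative adversary method [13].

To reach the limit we attach an input tail to the entrance and an output tail to the exit, as in Ref. [14]. The uniform superpositions over columns and the tail sites together form a chain $\mathbb Z$, with the entrance at $-n$ and the exit at $n+1$. Its Hamiltonian $J$ has

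$$J_{x,x+1}=\sqrt2\quad(x\ne0),\qquad J_{0,1}=2. \tag{3}$$

We launch a packet of width $w$ at the centre of the band, where the group velocity is largest and the quadratic dispersion vanishes.

**Theorem 2.** *For each integer $2\le w\le n$, in either model, there is an algorithm with $vT\le2n+4w+1$ that succeeds with probability at least $\frac89-O(n/w^3+1/w)$.*

Take $w$ to be a large multiple of $n^{1/3}$. The two theorems then show that, for every fixed success probability in $(0,8/9)$, the optimal cost over all quantum algorithms is

$$T_{\rm continuous}=\frac n{\sqrt2}+O(n^{1/3}),\qquad T_{\rm discrete}=\frac{3n}{\sqrt2}+O(n^{1/3}). \tag{4}$$

In particular, the number of steps needed, about $2.12n$, exceeds the distance $2n+1$ between the roots. A step can be made with two queries to a neighbour-list oracle, so $3\sqrt2\,n+O(n^{1/3})$ such queries suffice.

The band velocity and the transmission through the central bond already appear in the heuristic discussion of Ref. [1]. Ref. [3] finds numerically that the plain coined walk arrives near $2.12n$ steps, with a probability that decays with $n$. Packets of width $n^{1/3}$ and time-dependent end controls are known from spin-chain communication [15, 16]. Theorem 2 makes these ingredients rigorous for the glued trees, and Theorem 1 shows that no other method is faster.

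The continuous-time algorithm has a realisation as a driven walk in the sense of Ref. [7]. Let $\varphi$ be the initial packet. Remove the input tail, start from the vacuum, and add the lasing term

$$\hat H_L=\Gamma(t)\,\hat a^\dagger_{\rm ent}+{\rm h.c.},\qquad \Gamma(t)=\sqrt2\,\alpha\,\langle-n-1|e^{-iJt}|\varphi\rangle. \tag{5}$$

The coherent amplitudes on the sites $x\ge-n$ obey the same equation and initial condition as $\alpha e^{-iJt}\varphi$, so they equal it. The first part of the pulse creates the packet, and the last part absorbs its echo from the central bond. Let $T_0=n/\sqrt2$ and $n^{1/3}\ll w\ll n$. At time $(1+o(1))T_0$ the output tail holds $(\frac89-o(1))|\alpha|^2$ photons, and the graph holds $o(1)|\alpha|^2$. The light stays collected until it is measured.

Stronger pumping does not help. Consider any pump on the entrance mode, including a squeezing pump, that keeps the mean occupation of that mode below $\nu$. At time $T\le(2n-s)/v$, with $s$ as in Theorem 1, the mean photon number in the exit and output tail is at most

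$$3\nu T^2\exp(-s^{3/2}/\sqrt n). \tag{6}$$

We next ask whether the missing $1/9$ can be recovered. Call a continuous-time algorithm *end-driven* if it starts at the entrance and

$$D(t)=1\otimes h_0(t)+P_{\rm ent}\otimes h_1(t),\qquad\|h_1\|\le n.$$

Such an algorithm has one walker with unlimited internal memory. It can slow or reverse the walk in superposition, and it can reflect or store the walker at either root.

**Theorem 3.** *For fixed $\tau$, the best success probability of an end-driven algorithm at time $\tau T_0$ tends, as $n\to\infty$, to*

$$0\quad(\tau<1),\qquad \tfrac89\quad(1<\tau<2),\qquad 1\quad(\tau>2).$$

The restriction to one walker matters, even when the oracle acts on only one walker at a time.

**Theorem 4.** *An algorithm of the form (1) with two walkers succeeds at time $(\frac32+o(1))T_0$ with probability at least $\frac{218+12\sqrt2}{243}-o(1)$. This exceeds $0.96$ for large $n$.*

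In conclusion, a pulsed driven walk crosses the glued trees at the highest speed available to any quantum algorithm in the models (1) and (2). Unlike the scheme of Ref. [7], it needs a collector at the exit, so the exit must be recognisable, as it is in the standard oracle problem. Two questions remain open. We have not determined the optimal constant for neighbour-list queries, nor the best success probability of unrestricted algorithms between $T_0$ and $2T_0$.

# Supplementary Information

## I. Derivation of the speed limit

Let $V_0,\dots,V_m$ be the columns of the graph, with $m=2n+1$. We regard the state $\Psi$ of the algorithm as a function of the random names, and average its squared norm over them. Measurements are deferred using the workspace.

Let $\Pi_j$ be the conditional expectation given the names in $V_0,\dots,V_j$. These are increasing orthogonal projectors with $\Pi_m=1$. The initial state lies in the range of $\Pi_0$, and every name-independent operation commutes with all the $\Pi_j$.

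Let $P_j$ project one specified name register onto the names of $V_j$. Given the names in the earlier columns, a fixed string names a vertex of $V_j$ with probability at most $2^n/(4^n-2^{n+2})$. For $n\ge3$ and $j\ge1$ it follows that

$$\|P_j\Pi_{j-1}\|\le\varepsilon:=2^{(1-n)/2}. \tag{7}$$

Fix $0\le\eta\le1/10$. Put $\lambda_0=1$ and $\lambda_{j+1}=e^\eta\lambda_j$, except that $\lambda_{n+1}=\lambda_n$. Then $\lambda_m=e^{2n\eta}$, and $\varepsilon\lambda_m$ is exponentially small. Define

$$\Lambda_j=\lambda_j\Pi_j+\sum_{i>j}\lambda_i(\Pi_i-\Pi_{i-1}),\qquad\Lambda=\Lambda_0,\qquad\rho_j=\Lambda_{j+1}\Lambda_j^{-1}.$$

Each $\rho_j$ is Hermitian with spectrum in $\{1,e^\eta\}$, and $\rho_n=1$. Initially $\|\Lambda\Psi\|=1$. By (7), the success probability $p$ satisfies

$$\sqrt p\le\varepsilon+\|(1-\Pi_{m-1})\Psi(T)\|\le\varepsilon+e^{-2n\eta}\|\Lambda\Psi(T)\|. \tag{8}$$

Consider an isometry $\Phi$ from a fixed space into the space of the algorithm. We say it has *level* $j$ if it depends only on the names in $V_0,\dots,V_j$ and satisfies $P_j\Phi=\Phi$ for one of the name registers. Such a $\Phi$ commutes with $\Pi_i$ for $i\ge j$, and hence with $\Lambda_j$. For $j\ge1$, the operators $\Lambda-\Lambda_j$ and $\Lambda^{-1}-\Lambda_j^{-1}$ are supported on the range of $\Pi_{j-1}$, and $\|\Pi_{j-1}\Phi\|\le\varepsilon$. For $j=0$ they vanish. Thus

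$$\|\Lambda\Phi-\Phi\Lambda_j\|\le\varepsilon\lambda_m,\qquad\|\Phi^\dagger\Lambda^{-1}-\Lambda_j^{-1}\Phi^\dagger\|\le\varepsilon.$$

For $\Phi,\Phi'$ of levels $j,j'$ and a name-independent matrix $b$, we obtain

$$\big\|\Lambda\,\Phi b\Phi'^\dagger\Lambda^{-1}-\Phi\,b\,\Lambda_j\Lambda_{j'}^{-1}\Phi'^\dagger\big\|\le2\varepsilon\lambda_m\|b\|. \tag{9}$$

*Continuous time.* Let $N_j$ map each vertex of $V_j$ to its name. These isometries have level $j$ and mutually orthogonal ranges. We have

$$A=\sum_jN_{j+1}b_jN_j^\dagger+{\rm h.c.},\qquad P_{\rm exit}=N_mN_m^\dagger,$$

where $b_j$ is the fixed adjacency block between $V_j$ and $V_{j+1}$. Its norm is $\sqrt2$ for $j\ne n$ and $2$ for $j=n$.

Apply (9) to each term. The driver $D$ is unchanged by conjugation with $\Lambda$. Up to an error $O(n\varepsilon\lambda_m)$, the anti-Hermitian part of $\Lambda H\Lambda^{-1}$ is therefore $(B-B^\dagger)\otimes g$, with

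$$B=\sum_jN_{j+1}\,b_j\,\frac{\rho_j-\rho_j^{-1}}2\,N_j^\dagger.$$

The term $j=n$ vanishes, and orthogonality of the ranges gives $\|B\|\le\sqrt2\sinh\eta$. Hence $\|\Lambda\Psi\|$ grows at a relative rate of at most $v\sinh\eta+O(n\varepsilon\lambda_m)$.

*Discrete time.* For $u\in V_j$, let $\Phi_j^\pm$ map $u$ to its name tensored with the uniform superposition of its neighbours in $V_{j\pm1}$. At the roots, $\perp$ serves as the missing neighbour. These isometries have mutually orthogonal ranges. The level of $\Phi_j^-$ is $j$ and that of $\Phi_j^+$ is $j+1$, except that $\Phi_m^+$ has level $m$. We set $\rho_m=1$. The coin is

$$C=2\sum_j\Phi_j\Phi_j^\dagger-1,\qquad\Phi_j=\sqrt{1-p_j}\,\Phi_j^-+\sqrt{p_j}\,\Phi_j^+,$$

with $p_j=2/3$ for $j\le n$ and $p_j=1/3$ otherwise. In both cases $2\sqrt{p_j(1-p_j)}=v$.

By (9), up to an error $O(n\varepsilon\lambda_m)$, the operator $\Lambda C\Lambda^{-1}$ is a direct sum of $-1$ and the blocks

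$$\begin{pmatrix}1-2p_j&v\rho_j^{-1}\\ v\rho_j&2p_j-1\end{pmatrix}.$$

Where $\rho_j=1$ the block is unitary. Where $\rho_j=e^\eta$ it has determinant $-1$ and squared Frobenius norm $2+4v^2\sinh^2\eta$. Its singular values are then $e^{\pm\kappa}$ with $\sinh\kappa=v\sinh\eta$. So each step, controlled or not, multiplies $\|\Lambda\Psi\|$ by at most $e^{v\sinh\eta}+O(n\varepsilon\lambda_m)$.

*Conclusion.* In both models $T=O(n)$, so $\|\Lambda\Psi(T)\|\le2e^{vT\sinh\eta}$ for large $n$. Choose $\eta=\sqrt{s/2n}\le1/10$. Since $\sinh\eta\le\eta+\eta^3/5$,

$$-2n\eta+(2n-s)\sinh\eta\le-\tfrac45s\eta\le-\frac{s^{3/2}}{2\sqrt n}. \tag{10}$$

Insert this in (8). For large $n$, the term $\varepsilon$ is smaller than $\exp(-s^{3/2}/2\sqrt n)$. This proves Theorem 1.

To prove (6), put $\psi_x(t)=\hat a_x(t)|{\rm vac}\rangle$, where $\hat a_x(t)$ is the Heisenberg operator of chain site $x$. Then $\|\psi_x\|^2$ is the mean photon number at $x$. For $x>-n$ we have $\psi_x(0)=0$ and $i\dot\psi_x=\sum_yJ_{xy}\psi_y$, whatever the pump. Weight column $j$ by $\lambda_j$ and the output tail by $\lambda_m$. The weighted norm $M$ of $(\psi_x)_{x>-n}$ obeys

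$$\dot M\le vM\sinh\eta+\sqrt{2\nu}\,e^\eta.$$

Integrating and using (10) gives (6).

## II. Wave packets on the glued trees

Write $E=\sqrt2(z+z^{-1})$ and

$$\mathcal T(z)=\frac{\sqrt2\,(1-z^2)}{1-2z^2},\qquad\mathcal R(z)=\frac{z^2}{1-2z^2}.$$

The function equal to $z^x+\mathcal Rz^{-x}$ for $x\le0$ and to $\mathcal Tz^x$ for $x\ge1$ solves $J\psi=E\psi$. For $y\le0$ and $0<|z|<1$, away from the poles, this gives

$$\sqrt2\,(z^{-1}-z)\,\langle x|(E-J)^{-1}|y\rangle=\begin{cases}\mathcal Tz^{x-y},&x\ge1,\\ z^{|x-y|}+\mathcal Rz^{-x-y},&x\le0.\end{cases}$$

Insert this in Cauchy's formula for a polynomial $f(J)$ and expand the contour to $|z|=1$. The poles at $z=\pm1/\sqrt2$ contribute the bound states $\beta_\pm$ at $E=\pm3$, which satisfy $|\beta_\pm(x)|\le2^{-|x|/2}$. With $E_k=2\sqrt2\cos k$ we find

$$\langle x|f(J)|y\rangle=\sum_\pm f(\pm3)\beta_\pm(x)\beta_\pm(y)+\int_{-\pi}^{\pi}\frac{dk}{2\pi}f(E_k)\begin{cases}\mathcal T(e^{ik})e^{ik(x-y)},&x\ge1,\\ e^{ik(x-y)}+\mathcal R(e^{ik})e^{-ik(x+y)},&x\le0.\end{cases} \tag{11}$$

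By approximation, (11) holds for every continuous $f$, including operator-valued $f$. We note that

$$|\mathcal T(e^{ik})|^2=\frac{8\sin^2k}{1+8\sin^2k}\le\frac89,\qquad\mathcal T(-i)=\frac{2\sqrt2}3,\qquad\mathcal R(-i)=-\frac13.$$

Fix a smooth even function $\chi$ that is positive on $(-1,1)$ and zero elsewhere. For an integer $c$, let $\varphi_c(x)\propto(-i)^x\chi((x-c)/w)$ have unit norm. Put $k=q-\pi/2$ with $|q|\le\pi$, and $\hat\varphi_c=\sum_x\varphi_c(x)e^{-ikx}$. Taking finite differences of $\chi$ and using $|q|\le\frac\pi2|e^{iq}-1|$ gives

$$\|q\hat\varphi_c\|=O(1/w),\qquad\|q^3\hat\varphi_c\|=O(1/w^3).$$

Let $f_T(E)=e^{-iTE}$ in continuous time and $f_T(E)=e^{-iT\arcsin(E/3)}$ in discrete time. Since $E_k=2\sqrt2\sin q$, both satisfy $f_T(E_k)=e^{-ivTq}+O(|Tq^3|)$. Also $\hat\varphi_{c+d}=e^{-iqd}\hat\varphi_c$, and $\mathcal T,\mathcal R$ differ from their values at $z=-i$ by $O(|q|)$.

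Let $c\le1-2w$, and let $d=O(n)$ be an integer of either sign with $|vT-d|\le1$. The bound states overlap $\varphi_c$ by $O(2^{-w/2})$. Parseval's identity in (11) then gives

$$[f_T(J)\varphi_c](x)\approx\begin{cases}\frac{2\sqrt2}3\varphi_{c+d}(x),&x\ge1,\\ \varphi_{c+d}(x)-\frac13\varphi_{c+d}(-x),&x\le0,\end{cases} \tag{12}$$

with an error of norm $O(n/w^3+1/w)$.

For Theorem 2, take $\varphi=\varphi_c$ with $c=-n-2w$, and $d=2n+4w$. The initial packet lies in $x\le-n-3$ and the transmitted packet in $x\ge n+3$. The reflected packet is back in the input tail. It remains to realise the evolution in each model.

*Continuous time.* Let the workspace be a counter $r=0,1,\dots$. The tail site at distance $r$ from a root is the name of that root together with counter value $r$. In (1) take

$$g=|0\rangle\langle0|,\qquad h=\sqrt2\sum_{r\ge0}\big(|r\rangle\langle r+1|+{\rm h.c.}\big),\qquad D=P_{\rm ent}\otimes h.$$

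This acts as $J$ on the chain. Throughout the output tail the register holds the name of the exit, so (12) proves the claim with $T=d/v$. This algorithm is end-driven.

*Discrete time.* The coin is $C$ when the counter is $0$. On each pair of counter values $2r-1,2r$, it is the reflection about $\sqrt{2/3}\,|2r-1\rangle+\sqrt{1/3}\,|2r\rangle$. The shift $S$ swaps the two names if neither is $\perp$. If the second name is $\perp$, it exchanges the counter values $2r\leftrightarrow2r+1$.

Let $|x\to x\pm1\rangle$ be the uniform superposition of the directed edges between neighbouring chain sites. Define the isometry

$$\Phi|x\rangle=\sqrt{p_x}\,|x\to x+1\rangle+\sqrt{1-p_x}\,|x\to x-1\rangle,$$

where $p_x=2/3$ for $x\le0$ and $p_x=1/3$ otherwise. On the span of these edge states, one step is $W=S(2\Phi\Phi^\dagger-1)$, and $\Phi^\dagger S\Phi=J/3=:\cos\Theta$.

The identities $W\Phi=S\Phi$ and $WS\Phi=2S\Phi\cos\Theta-\Phi$ imply

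$$W\mathcal V=\mathcal Ve^{i\Theta},\qquad\mathcal V=(\Phi-S\Phi e^{i\Theta})/\sqrt2.$$

The operator $\mathcal V_0=(\Phi-iS\Phi)/\sqrt2$ is an isometry that widens supports by at most one site. Since $|e^{i\theta}-i|\le\frac\pi2|\cos\theta|$ on $[0,\pi]$, we have $\|(\mathcal V-\mathcal V_0)\psi\|\le\frac12\|J\psi\|$. Moreover $e^{iT\Theta}=i^Tf_T(J)$, so

$$\|W^T\mathcal V_0\varphi-i^T\mathcal V_0f_T(J)\varphi\|\le\|J\varphi\|=O(1/w).$$

The state $\mathcal V_0\varphi$ lies in the input tail and is prepared without the oracle. Equation (12) with $T=\lceil d/v\rceil$ completes the proof of Theorem 2.

## III. The plateau at 8/9

Theorem 1 settles $\tau<1$ in Theorem 3. Theorem 2 with $w=\lceil\sqrt n\rceil$ attains $8/9$ for every $\tau>1$. Here we show that no end-driven algorithm does better when $T\le(2-\delta)T_0$ with $\delta>0$ fixed. We call a quantity *negligible* if it is exponentially small in $n$.

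The state of an end-driven algorithm stays in the column space, which we embed in $\ell^2(\mathbb Z)$. We can then write

$$H=J\otimes g+1\otimes h_0+K_-+K_+.$$

The terms $K_\pm$ contain the controls at the roots and cancel the bonds leading to the tails. They have norm $O(n)$ and are supported on $Y_-=\{-n-1,-n\}$ and $Y_+=\{n+1,n+2\}$ respectively.

Let $u_{t,t'}(E)$ be the workspace propagator of $Eg+h_0$ from time $t'$ to time $t$. It is entire in $E$, is unitary for real $E$, and has norm at most $e^{|t-t'||{\rm Im}\,E|}$. Suppose $|t-t'|\le T/2$ and $l\ge2n$. Then the integrals

$$\int u_{t,t'}(E_k)\,\mathcal T(e^{ik})e^{ikl}\,dk,\qquad\int u_{t,t'}(E_k)\,\mathcal R(e^{ik})e^{ikl}\,dk$$

are negligible. To see this, shift the contour to $|z|=e^{-\eta}$ for a small fixed $\eta$, which crosses no pole. There the integrands are $O(e^{(2-\delta)n\sinh\eta-2n\eta})$.

By (11) and the mirror symmetry $x\mapsto1-x$, two facts follow for $|t-t'|\le T/2$.

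(a) The matrix elements of $u_{t,t'}(J)$ between $Y_-$ and $Y_+$ are negligible.

(b) For $x,y$ both in $Y_-$ or both in $Y_+$, the element $\langle x|u_{t,t'}(J)|y\rangle$ equals $\int\frac{dk}{2\pi}u_{t,t'}(E_k)e^{ik(x-y)}$ up to a negligible term.

First evolve the initial state with $K_+$ switched off. Duhamel's formula writes the result at time $t$ as $\int_0^tu_{t,t'}(J)\,d\mu(t')$. The vector measure $\mu$ takes values supported on $Y_-$ and has total variation $O(n^2)$. By (a), this state is negligible on $Y_+$ up to time $T/2$. Restoring $K_+$ therefore changes it negligibly, and

$$\Psi(T/2)\approx\int_0^{T/2}u_{T/2,t}(J)\,d\mu(t).$$

Now take any unit workspace vector $\xi$ and evolve $|{\rm exit}\rangle\otimes\xi$ backwards from time $T$. The same argument gives a unit vector

$$\Psi'(T/2)\approx\int_{T/2}^Tu_{T/2,t}(J)\,d\mu'(t),$$

where $\mu'$ takes values supported on $Y_+$. Define

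$$F(k)=\int u_{T/2,t}(E_k)\sum_ye^{-iky}\,d\mu_y(t),$$

and define $F'(k)$ in the same way from $\mu'$.

We expand the inner products using $u_{T/2,t}^\dagger u_{T/2,t'}=u_{t,t'}$. In each of the two squared norms only time differences up to $T/2$ occur, so (b) gives

$$\int\frac{dk}{2\pi}\|F\|^2\approx1,\qquad\int\frac{dk}{2\pi}\|F'\|^2\approx1.$$

For the overlap we use the first case of (11), in which the bound-state terms are negligible:

$$\langle\Psi'(T/2)|\Psi(T/2)\rangle\approx\int\frac{dk}{2\pi}\,\mathcal T(e^{ik})\,\langle F'(k),F(k)\rangle.$$

By the Cauchy–Schwarz inequality, its modulus is at most $\sqrt{8/9}$ plus a negligible term, uniformly in $\xi$. The square root of the success probability is the supremum of this modulus over $\xi$. This proves the plateau.

## IV. Two passes and two walkers

We work in continuous time with $w=\lceil\sqrt n\rceil$, so every error in (12) is $o(1)$. Let $Z=(-1)^x$, which satisfies $ZJZ=-J$. For $c\le-2w$ put

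$$U=e^{-2iJ|c|/v},\qquad Q=ZU,\qquad L=\varphi_c,\qquad R=Z\varphi_{-c}.$$

Then $Q=Q^\dagger$ and $Q^2=1$. Equation (12) gives the first of the following relations, and $Q^2=1$ gives the second:

$$QL\approx\tfrac{2\sqrt2}3R-\tfrac13L,\qquad QR\approx\tfrac{2\sqrt2}3L+\tfrac13R. \tag{13}$$

*Two passes.* Take $c=-n-2w$, so that $L$ and $R$ lie in the two tails. Start from $L$ and apply $U$. Next rotate a workspace qubit, conditioned on the exit. The rotation multiplies the amplitude in the output tail by $-1/8$ and moves the remainder to a branch in which all couplings are off. Finally apply $U^\dagger=QZ$ to the active branch by reversing the signs of the couplings.

By (13), the active branch ends in

$$Q\Big(-\tfrac{\sqrt2}{12}R-\tfrac13L\Big)\approx-\tfrac{\sqrt2}4R.$$

Both branches now hold the name of the exit, up to an error $o(1)$. The algorithm is end-driven and takes time $(2+o(1))T_0$. This completes the proof of Theorem 3.

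*Two walkers.* Give each walker a qubit that is flipped on every hop, so that $Z$ can be applied without the oracle. Take $c=-2w$. By (12), the two walkers can be moved in turn from the input tail to the state $L\otimes L$ in total time $2n/v$. A controlled application of $Q$ costs time $O(w)$.

By (13), the vectors

$$|+\rangle=\frac{L+\sqrt2R}{\sqrt3},\qquad|-\rangle=\frac{\sqrt2L-R}{\sqrt3}$$

are approximate eigenvectors of $Q$ with eigenvalues $\pm1$. In this basis

$$L\otimes L=\tfrac13|{+}{+}\rangle+\tfrac23|{-}{-}\rangle+\tfrac{\sqrt2}3\big(|{+}{-}\rangle+|{-}{+}\rangle\big).$$

Use controlled applications of $Q$ to record the two eigenvalues $q_1,q_2$ coherently in two qubits. Let $X$ exchange the walkers together with these qubits. The unitary $\exp[\theta X(q_1-q_2)/2]$ needs no oracle. It is a real rotation of the span of $|{+}{-}\rangle$ and $|{-}{+}\rangle$, and it fixes the other two states.

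Apply a suitable rotation, flip the sign of $|{-}{-}\rangle$, and erase the two qubits. This produces

$$\tfrac13|{+}{+}\rangle-\tfrac23|{-}{-}\rangle+\tfrac{4\sqrt2}9|{+}{-}\rangle-\tfrac29|{-}{+}\rangle.$$

Since $R=(\sqrt2|+\rangle-|-\rangle)/\sqrt3$, the first walker is in the state $R$ with probability tending to

$$\frac13\left[\Big(\frac{\sqrt2}3+\frac29\Big)^2+\Big(\frac89+\frac23\Big)^2\right]=\frac{218+12\sqrt2}{243}.$$

Now apply $Z$ to the first walker, which turns $R$ into $\varphi_{2w}$, and evolve it for time $n/v$. Equation (12) with $d=-n$, combined with the mirror symmetry and $ZJZ=-J$, shows that this packet moves to $\varphi_{n+2w}$ in the output tail. The total time is $3n/v+O(w)=(\frac32+o(1))T_0$. This proves Theorem 4.
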